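\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\bB}{{\mathbb S}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\re}{Re}

\title[Interpolation between $H^\infty$ and Hardy-Sobolev spaces]
{On real interpolation between $H^\infty$ and Hardy-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
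We prove that the couple $(H^\infty,H^p_s)$ on the unit ball of $\C^n$, with
$1<p<\infty$ and $s>0$, is $K$-closed in the corresponding couple of Lebesgue
and nonisotropic Sobolev spaces if and only if $n-sp<1$. In this range we
compute its $K$-functional and its real interpolation spaces in terms of a
capacity. We apply the results to uniform approximation and to the
$\overline\partial_b$-equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the problem of splitting a holomorphic function on the
unit ball $\B$ of $\C^n$, in an almost optimal way, into a bounded holomorphic
function and a function in a Hardy-Sobolev space. We determine when holomorphic
splittings are as good as arbitrary ones, and in that case we describe the real
interpolation spaces.

Let $\bB$ be the unit sphere, $\sigma$ its normalized measure and $R$ the radial
derivative. For $1<p<\infty$ and $s>0$, the norm of the Hardy-Sobolev space
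$H^p_s$ is $\|(1+R)^sf\|_{H^p}$. If $n\ge2$, we denote by $\LL$ the
sub-Laplacian of $\bB$, normalized so that its eigenvalue on the spherical
harmonics of bidegree $(k,l)$ is $k+l+2kl/(n-1)$. If $n=1$, we put
$\LL\z^k=|k|\z^k$. In both cases $\LL=R$ on holomorphic functions. Hence
$H^p_s=H^p\cap L^p_s$, where $L^p_s$ is the nonisotropic Sobolev space on $\bB$
with norm $\|(1+\LL)^sg\|_p$.

The real interpolation spaces $(X_0,X_1)_{\theta,r}$ of a couple are determined
by either of the functionals
\begin{align*}
K(t,f)&=\inf\{\|f-g\|_{X_0}+t\|g\|_{X_1}:\ g\in X_1\},\\
E(\lambda,f)&=\inf\{\|g\|_{X_1}:\ \|f-g\|_{X_0}\le\lambda\}.
\end{align*}
Following Pisier \cite{Pi}, we say that $(H^\infty,H^p_s)$ is \emph{$K$-closed}
in $(L^\infty,L^p_s)$ if there is a constant $C$ with the following property:
whenever $f\in H^p$ and $f=b+g$ with $b\in L^\infty$ and $g\in L^p_s$, we can
also write $f=b'+g'$ with
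$$
\|b'\|_{H^\infty}\le C\|b\|_\infty,\qquad \|g'\|_{H^p_s}\le C\|g\|_{L^p_s}.
$$

For $s=0$ this property holds in the disc by a theorem of Jones \cite{Jo}, and
in the ball by the method of Bourgain \cite{Bo}. For $s>0$, the results we know
of concern the disc and the line $sp=1$. The case of the Dirichlet space follows
from the work of Peller and Khrushchev \cite{PK} on best approximation, which
rests on Hankel operators. Exponents $p=1/s\le1$ appear in Pekarskii's theorems
on uniform rational approximation \cite{Pe}.

Interpolation of smooth functions with bounded ones is delicate even in real
variables. Kruglyak \cite{Kr} (see also \cite{KK}) computed the $K$-functional
between $L^q$ and a Sobolev space which is locally embedded in $L^q$. Netrusov's
announcement \cite{Ne}, which we have not been able to consult, is devoted to
the endpoint $L^\infty$. Curc\u a \cite{Cu1} showed that, when the embedding in
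$L^\infty$ fails, one does not obtain the expected Besov spaces, and in
\cite{Cu2} he drew attention to the problem of describing spaces of this kind.

Our first result decides, for all $1<p<\infty$ and $s>0$, whether the theorem
of Jones and Bourgain extends to $H^p_s$.

\begin{thm}\label{thm:closed}
Let $1<p<\infty$ and $s>0$. The three conditions below are equivalent.
\begin{enumerate}
\item\label{item:c1} $n-sp<1$.
\item\label{item:c2} $(H^\infty,H^p_s)$ is $K$-closed in $(L^\infty,L^p_s)$.
\item\label{item:c3} For some (any) $0<\theta<1$ and $1\le r\le\infty$ we have,
with equivalent norms,
$$
(H^\infty,H^p_s)_{\theta,r}=H^p\cap(L^\infty,L^p_s)_{\theta,r}.
$$
\end{enumerate}
\end{thm}

Thus the answer is always positive in the disc. If $n\ge2$, it is negative
exactly for $0<s\le(n-1)/p$, and in particular for the Drury-Arveson space
$H^2_{(n-1)/2}$.

Our second aim is to compute the $K$-functional. Fix
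$\psi\in C^\infty([0,\infty))$ with $\psi=1$ on $[0,1/2]$ and $\psi=0$ on
$[1,\infty)$. Put $S_j=\psi(2^{-j}\LL)$ for $j\ge0$, $S_j=0$ for $j<0$, and
$\Delta_j=S_j-S_{j-1}$. If $f=\sum_kf_k$ is the homogeneous expansion of a
holomorphic function, then $S_jf=\sum_k\psi(2^{-j}k)f_k$. The role of the level
sets of $f$ will be played by its sets of \emph{jumps}
$$
\Gamma_\lambda(f):=\{(\z,i,j):\ \z\in\bB,\ -1\le i<j,\
|S_jf(\z)-S_if(\z)|>\lambda\}.
$$
We measure them by means of the Poisson type averages
$$
P_jh(\z):=\int_\bB\frac{2^{jn}\,h(\eta)}{(1+2^j|1-\langle\z,\eta\rangle|)^{2n}}
\,d\sigma(\eta),\qquad j\ge0 .
$$
A function $h\ge0$ is \emph{admissible} for a set $\Gamma$ of triples if
$\sum_{i<l\le j}2^{-ls}P_lh(\z)\ge1$ for all $(\z,i,j)\in\Gamma$, and
$$
C_{s,p}(\Gamma):=\inf\{\|h\|_p^p:\ h\text{ is admissible for }\Gamma\}.
$$
If $s<n$, the sum over all $l\ge0$ is comparable to the nonisotropic Riesz
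potential of $h$. So $C_{s,p}$ is a Riesz capacity in which each point is only
allowed to use a prescribed range of scales.

At no extra cost we can treat the holomorphic Triebel-Lizorkin spaces
$F^{p,q}_s$ (see Section \ref{sec:prel}), which are the spaces $H^p_s$ for $q=2$
and the Besov spaces for $q=p$. Let
$\Delta_j^\lambda f:=\Delta_jf\,\one_{\{|\Delta_jf|>\lambda\}}$ and
\begin{align*}
T(\lambda,f)&:=\Big\|\Big(\sum_{j\ge0}|2^{js}\Delta^\lambda_jf|^q\Big)^{1/q}\Big\|_p,\\
\Phi(\lambda,f)&:=T(\lambda,f)+\lambda\,C_{s,p}(\Gamma_\lambda(f))^{1/p}.
\end{align*}

\begin{thm}\label{thm:E}
Let $1<p,q<\infty$, $s>0$ and $n-sp<1$. There is a constant $C$ such that, for
the couple $(H^\infty,F^{p,q}_s)$ and for all $f\in H^p$ and $\lambda>0$,
$$
C^{-1}E(C\lambda,f)\le\Phi(\lambda,f)\le C\,E(\lambda/C,f).
$$
Consequently,
$K(t,f)\approx\inf_{\lambda>0}\big(\lambda+t\,\Phi(\lambda,f)\big)$.
\end{thm}

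The interpolation spaces turn out to be Lorentz spaces with respect to the
capacity of the jumps. In particular, they do not depend on $q$.

\begin{thm}\label{thm:spaces}
Let $p,q,s$ be as in Theorem \ref{thm:E}, $0<\theta<1$ and $1\le r\le\infty$.
For $f\in H^p$,
$$
\|f\|_{(H^\infty,F^{p,q}_s)_{\theta,r}}\approx
\big\|\lambda\,C_{s,p}(\Gamma_\lambda(f))^{\theta/p}
\big\|_{L^r((0,\infty),\,d\lambda/\lambda)}.
$$
\end{thm}

Both formulas are false for $H^p_s$ when $n-sp\ge1$. We do not compute the
$K$-functional in that range.

The condition $n-sp<1$ allows us to choose $n-sp<\beta<1$ with $\beta>0$, and
then the kernel $(1-\langle z,\eta\rangle)^{-\beta}$ has positive real part.
This fact was exploited by Ahern and Cohn \cite{AC} and by Cohn and Verbitsky
\cite{CV} to construct holomorphic potentials which are large on a set of small
capacity. Here we need potentials which follow a given complex-valued function
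within a bounded distance. We construct them one block of scales at a time, and
we choose the argument of the measure according to the error accumulated so far.
Inductive constructions over the scales with a uniform bound were used by
Uchiyama \cite{Uc} and by Bourgain and Brezis \cite{BB}.

As applications, we describe the uniform closure of $H^\infty\cap F^{p,q}_s$, we
decide when a bounded solution and a Sobolev solution of a
$\overline\partial_b$-equation can be replaced by a single one with both
estimates, and we obtain bounded solutions at the critical index $sp=n$.

Section \ref{sec:prel} collects the kernel estimates and the weights that we
need. Theorems \ref{thm:E} and \ref{thm:spaces} are deduced in Section
\ref{sec:E} from an approximation result, Theorem \ref{thm:corr}. Section
\ref{sec:closed} contains the proof of Theorem \ref{thm:closed}, and Section
\ref{sec:appl} the applications. The potentials are constructed in Section
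\ref{sec:corr}, where Theorem \ref{thm:corr} is proved.

\section{Preliminaries}\label{sec:prel}

\subsection{Kernel estimates}

We write $d(\z,\eta)=|1-\langle\z,\eta\rangle|$,
$B(\z,\delta)=\{\eta\in\bB:d(\z,\eta)<\delta\}$ and
$D_j(\z,\eta)=1+2^jd(\z,\eta)$. The following facts can be found in
\cite[Chapters 5 and 6]{Ru}. The function $d^{1/2}$ is a metric, and
$\sigma(B(\z,\delta))\approx\delta^n$ for $\delta\le2$. The associated maximal
operator $\MM$ and the Cauchy projection $\CC$, whose kernel is
$(1-\langle\z,\eta\rangle)^{-n}$, are bounded on $L^p$ for $1<p<\infty$.

For $h\ge0$ we have $P_{j+1}h\approx P_jh\lesssim\MM h$. Moreover,
\begin{equation}\label{eqn:PP}
P_jP_ih\lesssim P_jh,\qquad i\ge j.
\end{equation}
To see this, let $w_j=2^{jn}D_j^{-2n}$. If $d(\z,\eta)\le2^{-j}$ or
$d(\z,\xi)\ge d(\z,\eta)/4$, then $w_j(\z,\xi)\lesssim w_j(\z,\eta)$. Otherwise
$d(\xi,\eta)\ge d(\z,\eta)/4$, and
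$w_i(\xi,\eta)\lesssim2^{-in}d(\z,\eta)^{-2n}\lesssim w_j(\z,\eta)$. In each case
the remaining factor of $w_j(\z,\xi)w_i(\xi,\eta)$ has bounded integral in $\xi$.

The next result is known. For $n\ge2$ it is \cite[Theorem 3.1]{KP}, which
applies because of the heat kernel estimates of \cite{JS}; the control distance
of $\LL$ is comparable to $d^{1/2}$. For $n=1$ it follows from the Poisson
summation formula.

\begin{prop}\label{prop:kernel}
There is $0<\alpha\le1$ with the following property. Let
$\Psi\in C^\infty([0,\infty))$ be constant on $[0,1/4]$ and vanish on
$[1,\infty)$. For $j\ge0$ and $M>0$, the kernel $\Psi_j$ of $\Psi(2^{-j}\LL)$
satisfies
\begin{align*}
|\Psi_j(\z,\eta)|&\le C\,2^{jn}D_j(\z,\eta)^{-M},\\
|\Psi_j(\z,\eta)-\Psi_j(\z',\eta)|
&\le C\,(2^jd(\z,\z'))^\alpha\,2^{jn}D_j(\z,\eta)^{-M}
\end{align*}
whenever $d(\z,\z')\le2^{-j}$. The constant depends only on $n$, $M$ and the
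size of finitely many derivatives of $\Psi$.
\end{prop}

Put $[u]_\alpha=\sup_{\z\neq\eta}|u(\z)-u(\eta)|/d(\z,\eta)^\alpha$. Applying
the proposition to $\psi$ and to $(\psi(x)-\psi(2x))(2^{-j}+x)^{-t}$, for a
fixed $t\in\R$, we get
\begin{gather}
|S_ju|\lesssim P_j|u|,\qquad [S_ju]_\alpha\lesssim2^{j\alpha}\|u\|_\infty,
\label{eqn:S}\\
|\Delta_j(1+\LL)^{-t}u|\lesssim2^{-jt}P_j|u|.\label{eqn:Delta}
\end{gather}
A holomorphic polynomial $V$ of degree at most $2^j$ satisfies $V=S_{j+1}V$, and
therefore
\begin{equation}\label{eqn:Bernstein}
[V]_\alpha\lesssim2^{j\alpha}\|V\|_\infty .
\end{equation}

We also let $\Delta_j$ act on power series in one variable.

\begin{lem}\label{lem:onevar}
Let $\beta>0$ and $k_\beta(w)=(1-w)^{-\beta}$. For each integer $M\ge0$,
$$
|\Delta_jk_\beta(w)|\lesssim2^{j\beta}(1+2^j|1-w|)^{-M},\qquad |w|\le1,\ j\ge0.
$$
\end{lem}

\begin{proof}
We may assume that $2^j>8(M+1)$. The differences of order $m$ of the
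coefficients $a_k$ of $k_\beta$ are the coefficients of $(1-w)^{m-\beta}$, so
they are $O(k^{\beta-1-m})$. The coefficients of $(1-w)^M\Delta_jk_\beta(w)$ are
the differences of order $M$ of $(\psi(2^{-j}k)-\psi(2^{1-j}k))a_k$. They are
therefore $O(2^{j(\beta-1-M)})$, and only $O(2^j)$ of them are nonzero. Hence
$|1-w|^M|\Delta_jk_\beta(w)|\lesssim2^{j(\beta-M)}$. We combine this with the
case $M=0$.
\end{proof}

Let $\Theta_j=S_{j+1}-S_{j-2}=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. Its symbol
equals $1$ on $[2^{j-2},2^j]$, and $\Theta_j\Delta_j=\Delta_j$. By Lemma
\ref{lem:onevar} with $\beta=n$,
\begin{equation}\label{eqn:Cauchy}
\text{the kernels of $\Delta_j\CC$ and $\Theta_j\CC$ are $O(2^{jn}D_j^{-M})$
for every $M$.}
\end{equation}

\subsection{Triebel-Lizorkin spaces}

\begin{defn}
For $1<p,q<\infty$ and $s>0$, $F^{p,q}_s$ is the space of holomorphic functions
$f$ on $\B$ for which
$$
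\|f\|_{F^{p,q}_s}:=\Big\|\Big(\sum_{j\ge0}|2^{js}\Delta_jf|^q\Big)^{1/q}\Big\|_p
<\infty .
$$
\end{defn}

Since $s>0$, $F^{p,q}_s$ is continuously embedded in $H^p$. The Littlewood-Paley
theorem on the circle and integration by slices give $F^{p,2}_s=H^p_s$.

We will use the Fefferman-Stein inequality, that is, the boundedness of $\MM$ on
$L^p(\ell^q)$ (see \cite{GLY}). Let $V_j$ be holomorphic polynomials such that
$\Delta_iV_j=0$ when $|i-j|$ exceeds a fixed number, and suppose that
$|V_j|\lesssim P_jh_j$. Since $|\Delta_iV_j|\lesssim\MM\MM h_j$, we obtain
\begin{equation}\label{eqn:synth}
\Big\|\sum_jV_j\Big\|_{F^{p,q}_s}\lesssim
\Big\|\Big(\sum_j(2^{js}h_j)^q\Big)^{1/q}\Big\|_p .
\end{equation}
If the right-hand side is finite, the series converges in $F^{p,q}_s$.

\subsection{A family of weights}\label{subsec:weights}

Assume that $n-sp<1$. We fix numbers $a$ and $\beta$ such that
\begin{equation}\label{eqn:abeta}
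1<a<p,\qquad 0<\beta<1,\qquad n-sa<\beta .
\end{equation}
To a function $0\le H\in L^p$ with $\|H\|_p>0$ we associate the positive
continuous functions
$$
Y_j:=\max_{0\le i\le j}\big(P_i(H^a)\big)^{1/a},\qquad m_j:=2^{-js}Y_j,\qquad
\phi_j:=\min(m_j,1/m_j),
$$
and we put $Y=\sup_jY_j$.

\begin{lem}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}
\item\label{item:w1} $2^{-js}P_jH\lesssim m_j$ and $\|Y\|_p\lesssim\|H\|_p$.
\item\label{item:w2} $2^{-s}m_j\le m_{j+1}\le2^nm_j$. In particular,
$\phi_{j+1}\approx\phi_j$.
\item\label{item:w3} $Y_j(\eta)^a\le(2D_j(\z,\eta))^{2n}\,Y_j(\z)^a$. In
particular, the quotients $m_j(\eta)/m_j(\z)$ and $\phi_j(\eta)/\phi_j(\z)$ lie
between $(2D_j(\z,\eta))^{-2n}$ and $(2D_j(\z,\eta))^{2n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \eqref{item:w1} follows from H\"older's inequality and the boundedness of
$\MM$ on $L^{p/a}$. Part \eqref{item:w2} holds because $Y_j$ increases with $j$
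and $P_{j+1}\le2^nP_j$. For \eqref{item:w3}, use that
$D_i(\z,\xi)\le2D_j(\z,\eta)D_i(\eta,\xi)$ when $i\le j$.
\end{proof}

\section{The $K$-functional of the couple $(H^\infty,F^{p,q}_s)$}\label{sec:E}

\subsection{An approximation theorem}

Our main tool says that a function whose increments are dominated by $\phi_j$,
up to a bounded telescoping term, is at a bounded distance from $F^{p,q}_s$.
No holomorphy is assumed.

\begin{thm}\label{thm:corr}
Let $1<p,q<\infty$, $s>0$ and $n-sp<1$, and let $H$ and $\phi_j$ be as in
Subsection \ref{subsec:weights}. Let $u_j$ and $b_j$, $j\ge0$, be complex
functions on $\bB$ such that $u_j\to u$ in $L^p$ and, for some constant $B$,
\begin{gather}
|u_0|\le B,\qquad |b_j|\le B,\qquad [u_j]_\alpha\le B\,2^{j\alpha},
\label{eqn:hyp1}\\
|(u_{j+1}-b_{j+1})-(u_j-b_j)|\le B\phi_j .\label{eqn:hyp2}
\end{gather}
Then there is $U\in F^{p,q}_s$ with $\|U\|_{F^{p,q}_s}\le C\|H\|_p$ and
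$\|u-U\|_\infty\le C$, where $C$ depends only on $n,p,q,s$ and $B$.
\end{thm}

The proof is independent of what follows and is given in Section
\ref{sec:corr}.

\subsection{Proof of Theorem \ref{thm:E}}

The upper bound for $\Phi$ is valid for all $s>0$ and for splittings which need
not be holomorphic.

\begin{lem}\label{lem:nec}
There is a constant $C_0$ with the following property. If $f\in H^p$, $f=b+g$ on
$\bB$, $\lambda>0$ and $\|b\|_\infty\le\lambda/C_0$, then
$$
T(\lambda,f)\le2\|\CC g\|_{F^{p,q}_s},\qquad
\lambda\,C_{s,p}(\Gamma_\lambda(f))^{1/p}\lesssim\|g^*\|_p,
$$
where $g^*=\sup_j2^{js}|\Delta_jg|$.
\end{lem}

\begin{proof}
By \eqref{eqn:S} and \eqref{eqn:Cauchy}, we can choose $C_0$ so that
$|S_jb|\le\lambda/4$ and $|\Delta_j\CC b|\le\lambda/2$. As $f=\CC b+\CC g$, we
have $|\Delta^\lambda_jf|\le2|\Delta_j\CC g|$, which gives the first estimate.
Next, $|\Delta_lg|=|S_{l+1}\Delta_lg|\lesssim2^{-ls}P_lg^*$. Thus, for
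$(\z,i,j)\in\Gamma_\lambda(f)$,
$$
\frac\lambda2\le|S_jg(\z)-S_ig(\z)|\lesssim\sum_{i<l\le j}2^{-ls}P_lg^*(\z),
$$
and a constant multiple of $g^*/\lambda$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Lemma \ref{lem:nec}, with $g\in F^{p,q}_s$, gives
$\Phi(\lambda,f)\lesssim E(\lambda/C_0,f)$.

For the other inequality we may assume that $\lambda=1$ and $\Phi(1,f)<\infty$.
Let $h$ be admissible for $\Gamma_1(f)$, with $0<\|h\|_p<\infty$. We use the
weights associated to
$$
H=h+\sup_j2^{js}|\Delta^1_jf|,\qquad\text{so that}\quad
\|H\|_p\le\|h\|_p+T(1,f).
$$

\emph{Step 1: the oscillation of $S_jf$.}
We have $|\Delta_jf|\le1+|\Delta_j^1f|$ and $\Delta_jf=S_{j+1}\Delta_jf$. Hence
\eqref{eqn:S} and Lemma \ref{lem:weights}\eqref{item:w1} give
\begin{equation}\label{eqn:step}
|\Delta_jf|\lesssim1+m_j .
\end{equation}
We claim that
\begin{equation}\label{eqn:osc}
|S_jf-S_if|\le C_1\Big(1+\sum_{i<l\le j}m_l\Big),\qquad i<j.
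\end{equation}
Fix $\z\in\bB$. Put $i_0=i$, and let $i_{k+1}$ be the first index in $(i_k,j]$
such that $|S_{i_{k+1}}f(\z)-S_{i_k}f(\z)|>1$, as long as there is one. Since
$h$ is admissible, $\sum_{i_k<l\le i_{k+1}}m_l(\z)\gtrsim1$. By
\eqref{eqn:step},
$$
|S_{i_{k+1}}f(\z)-S_{i_k}f(\z)|\le1+|\Delta_{i_{k+1}}f(\z)|
\lesssim\sum_{i_k<l\le i_{k+1}}m_l(\z).
$$
The increment from the last $i_k$ to $j$ is at most $1$, and \eqref{eqn:osc}
follows.

Now let $t_j=C_1\sum_{0\le l\le j}m_l$ and
$x_j=\inf_{i\ge0}(\re S_if+|t_j-t_i|)$. Then $|x_j-x_{j-1}|\le C_1m_j$, and
\eqref{eqn:osc} gives $0\le\re S_jf-x_j\le C_1$. We treat the imaginary part in
the same way and subtract the resulting function from $S_jf$. This yields
functions $r_j$ such that
\begin{equation}\label{eqn:r}
|r_j|\lesssim1\quad(j\ge0),\qquad
|\Delta_jf-(r_j-r_{j-1})|\lesssim m_j\quad(j\ge1).
\end{equation}

\emph{Step 2: the part of $f$ where $m_j$ is large.}
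Define
$$
\chi_j=\frac{m_j^2}{1+m_j^2},\qquad G_j=\Theta_j\CC(\chi_j\Delta_jf),\qquad
G=\sum_{j\ge0}G_j .
$$
The $G_j$ are holomorphic polynomials, $\Delta_iG_j=0$ if $|i-j|>2$, and
$|G_j|\lesssim P_j(\chi_j+|\Delta_j^1f|)$ by \eqref{eqn:Cauchy}. Moreover,
$$
\sum_j2^{js}\chi_j\le\sum_j\min(2^{js},2^{-js}Y^2)\lesssim Y .
$$
So \eqref{eqn:synth} gives $\|G\|_{F^{p,q}_s}\lesssim\|H\|_p+T(1,f)$.

\emph{Step 3: the remainder.}
We check the hypotheses of Theorem \ref{thm:corr} for
$$
u_j=\sum_{i=0}^j(\Delta_if-G_i),\qquad b_j=(1-\chi_j)r_j,\qquad u=f-G .
$$
Clearly $u_j\to u$ in $L^p$. We have
$\Delta_jf-G_j=\Theta_j\CC((1-\chi_j)\Delta_jf)$. This is a polynomial of degree
at most $2^{j+1}$, and it is uniformly bounded by \eqref{eqn:step} and
\eqref{eqn:Cauchy}. Hence \eqref{eqn:hyp1} follows from \eqref{eqn:Bernstein}
and \eqref{eqn:r}.

By Lemma \ref{lem:weights}\eqref{item:w3},
$$
|\chi_j(\eta)-\chi_j(\z)|\lesssim D_j(\z,\eta)^{4n}\phi_j(\z)^2 .
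$$
Here we use $\chi_j\le m_j^2$ at both points if $m_j(\z)\le1$, and
$1-\chi_j\le m_j^{-2}$ at both points otherwise. In the same way,
$|\chi_j-\chi_{j-1}|\lesssim\phi_j^2\le\phi_j$. We also have
$|\Delta_jf(\eta)|\lesssim D_j(\z,\eta)^{2n}(1+m_j(\z))$ and
$\phi_j(1+m_j)\le2$. Therefore \eqref{eqn:Cauchy}, with $M=8n$, yields
$$
|G_j(\z)-\chi_j(\z)\Delta_jf(\z)|
=\big|\Theta_j\CC\big((\chi_j-\chi_j(\z))\Delta_jf\big)(\z)\big|
\lesssim\phi_j(\z).
$$
Thus $u_j-u_{j-1}=(1-\chi_j)\Delta_jf+O(\phi_j)$. On the other hand,
\eqref{eqn:r} and the inequality $(1-\chi_j)m_j\le\phi_j$ give
\begin{align*}
b_j-b_{j-1}&=(1-\chi_j)(r_j-r_{j-1})+(\chi_{j-1}-\chi_j)r_{j-1}\\
&=(1-\chi_j)\Delta_jf+O(\phi_j).
\end{align*}
Since $\phi_j\approx\phi_{j-1}$, this proves \eqref{eqn:hyp2}, with $B$
independent of $f$ and $h$.

Let $U$ be given by Theorem \ref{thm:corr}. Then $f-G-U$ belongs to $H^p$ and is
bounded by $C$ on $\bB$, hence on $\B$. Also
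$\|G+U\|_{F^{p,q}_s}\lesssim\|h\|_p+T(1,f)$. Taking the infimum over $h$, we
obtain $E(C,f)\lesssim\Phi(1,f)$.

The last assertion follows from $K(t,f)=\inf_\lambda(\lambda+tE(\lambda,f))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spaces}}

\begin{proof}
Write $N(\lambda)=C_{s,p}(\Gamma_\lambda(f))$, which is a nonincreasing function
of $\lambda$. If $h$ is admissible for $\Gamma_\lambda(f)$ and
$|\Delta_jf(\z)|>\lambda$, then $2^{js}\le P_jh(\z)\lesssim\MM h(\z)$. Summing a
geometric series, we get
$$
\Big\|\sum_j2^{js}\one_{\{|\Delta_jf|>\lambda\}}\Big\|_p\lesssim N(\lambda)^{1/p}.
$$
As $|\Delta^\lambda_jf|\le
\sum_{k\ge0}2^{k+1}\lambda\one_{\{|\Delta_jf|>2^k\lambda\}}$, it follows that
\begin{equation}\label{eqn:PhiN}
\lambda N(\lambda)^{1/p}\le\Phi(\lambda,f)\lesssim
\sum_{k\ge0}2^k\lambda\,N(2^k\lambda)^{1/p}.
\end{equation}

Put $\e=1/\theta-1>0$. For any Banach couple, \cite[Theorem 7.1.7]{BL} and the
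monotonicity of $E$ give
\begin{equation}\label{eqn:Emethod}
\|f\|_{\theta,r}^{1/\theta}\approx
\big\|\{2^{l\e}E(2^l,f)\}_{l\in\mathbb Z}\big\|_{\ell^{\theta r}}.
\end{equation}
By Theorem \ref{thm:E}, in our case $E$ can be replaced by $\Phi$. If
$x_l=2^{l/\theta}N(2^l)^{1/p}$, then \eqref{eqn:PhiN} reads
$$
x_l\le2^{l\e}\Phi(2^l,f)\lesssim\sum_{k\ge0}2^{-k\e}x_{l+k}.
$$
Convolution with a geometric sequence is bounded on $\ell^{\theta r}$, also when
$\theta r<1$. Hence
$\|f\|_{\theta,r}\approx\|\{2^lN(2^l)^{\theta/p}\}\|_{\ell^r}$, which is the
assertion because $N$ is monotone.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

\subsection{The case $n-sp<1$}\label{subsec:pos}

Let $f=b+g\in H^p$, with $b\in L^\infty$ and $g\in L^p_s$. If $b$ or $g$
vanishes, there is nothing to prove. Otherwise take $\lambda=C_0\|b\|_\infty$
and $q=2$. Since $\CC$ commutes with $\LL$, we have
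$\|\CC g\|_{H^p_s}\lesssim\|g\|_{L^p_s}$. By \eqref{eqn:Delta},
$\|g^*\|_p\lesssim\|g\|_{L^p_s}$. Lemma \ref{lem:nec} and Theorem \ref{thm:E}
give
$$
E(C\lambda,f)\lesssim\Phi(\lambda,f)\lesssim\|g\|_{L^p_s}.
$$
So \eqref{item:c1} implies \eqref{item:c2}. If \eqref{item:c2} holds, the
$K$-functionals of the two couples are equivalent on $H^p$, which gives
\eqref{item:c3} for all $\theta$ and $r$.

\subsection{The case $n-sp\ge1$}

Here $n\ge2$. The next proposition shows that \eqref{item:c3} fails for all
$\theta$ and $r$, and so completes the proof of Theorem \ref{thm:closed}. It
combines Riesz products with polynomials of the type introduced by Ryll and
Wojtaszczyk \cite{RW}.

\begin{prop}\label{prop:example}
Let $1<p<\infty$, $s>0$, $n-sp\ge1$, $0<\theta<1$ and $1\le r\le\infty$. For
each integer $N\ge1$ there is a holomorphic polynomial $f$ such that, with
constants independent of $N$,
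$$
\|f\|_{(L^\infty,L^p_s)_{\theta,r}}\lesssim N^{\theta/p},\qquad
\|f\|_{(H^\infty,H^p_s)_{\theta,r}}\gtrsim N^{\theta/p+(1-\theta)/2}.
$$
\end{prop}

\begin{proof}
\emph{Step 1: a union of circles.}
The function $\varrho(\z,\eta)=(1-|\langle\z,\eta\rangle|^2)^{1/2}$ is a metric
on the projective space $\mathbb P^{n-1}$, and
$\sigma\{\eta:\varrho(\z,\eta)<t\}=t^{2n-2}$ for $t\le1$. Let
$\kappa=2(n-sp-1)$, so that $0\le\kappa<2n-2$. In a chart of $\mathbb P^{n-1}$
take a self-similar Cantor set of dimension $\kappa$ (a point if $\kappa=0$).
It carries a probability measure which gives mass comparable to $t^\kappa$ to
each ball of radius $t\le1$ centered on it. Let $Z\subset\bB$ be its preimage,
and let $\nu$ be the lift of the measure which is uniform on each circle. Put
$\varrho_Z(\z)=\inf_{\eta\in Z}\varrho(\z,\eta)$ and
$\pi_j=(1+2^j\varrho_Z^2)^{-n}$.

The Cantor set is covered by $O(t^{-\kappa})$ balls of radius $t$, whence
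\begin{equation}\label{eqn:tube}
\sigma\{\varrho_Z\le t\}\lesssim t^{2sp}.
\end{equation}
We integrate first on each circle, using that
$|1-xe^{\sqrt{-1}\,t}|\approx1-x+|t|$ for $0\le x\le1$ and $|t|\le\pi$. Since
$\kappa<2n-2$, we obtain
\begin{equation}\label{eqn:Pnu}
\begin{split}
P_j\nu(\z)&\lesssim2^{j(n-1)}\int(1+2^j\varrho(\z,\eta)^2)^{1-2n}\,d\nu(\eta)\\
&\le2^{j(n-1)}\pi_j(\z)\int(1+2^j\varrho(\z,\eta)^2)^{1-n}\,d\nu(\eta)
\lesssim2^{jsp}\pi_j(\z).
\end{split}
\end{equation}
If $J$ is a set of $N$ nonnegative integers and $1<v<\infty$, then
\begin{equation}\label{eqn:disjoint}
\Big\|\sum_{j\in J}2^{jsp/v}\pi_j\Big\|_v\lesssim N^{1/v}.
\end{equation}
Indeed, let $\e=\min(sp/v,n-sp/v)>0$. On the set
$\{2^{-l-1}<\varrho_Z^2\le2^{-l}\}$, whose measure is $O(2^{-lsp})$, the sum is
at most $C2^{lsp/v}\sum_{j\in J}2^{-\e|j-l|}$. It remains to note that
$\sum_l(\sum_{j\in J}2^{-\e|j-l|})^v\lesssim N$.

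\emph{Step 2: the polynomials.}
For $j\ge1$, let $\{\z_m\}$ be a maximal subset of $Z$ which is
$2^{-j/2}$-separated for $\varrho$, and let
$$
W_j(z)=\sum_m\pm\langle z,\z_m\rangle^{2^j}.
$$
On $\bB$ each term is bounded by $\exp(-2^{j-1}\varrho(z,\z_m)^2)$, and a ball
of radius $t2^{-j/2}$ contains $O((1+t)^{2n-2})$ of the points $\z_m$. Hence
$|W_j|\lesssim\pi_j$. By maximality,
$\sum_m|\langle\eta,\z_m\rangle|^{2^{j+1}}\ge(1-2^{-j})^{2^j}\ge1/4$ for
$\eta\in Z$. Averaging over the signs, we can choose them so that
$\int|W_j|^2d\nu\ge1/4$.

We will take $f=\sum_{k=1}^NW_{j_k}$, with $j_1=2$ and $j_{k+1}\ge j_k+2$. For
any such choice, \eqref{eqn:disjoint} with $v=p$ gives
$\|f\|_{H^p_s}\lesssim N^{1/p}$.

\emph{Step 3: the upper estimate.}
For $0<t<1$, let $0\le\xi_t\le1$ be a smooth function which equals $1$ on
$\{\varrho_Z\le t\}$, vanishes on $\{\varrho_Z\ge3t\}$, and whose derivatives of
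each order $m$ are $O(t^{-m})$. Let $W$ be a fixed polynomial. As $\LL$ is a
differential operator of order two, \eqref{eqn:tube} gives
$\|(1+\LL)^m(\xi_tW)\|_p\le C_{W,m}\,t^{2s-2m}$ for all integers $m\ge0$. Using
\eqref{eqn:Delta} and an integer $m>s$, we get
$$
\|\xi_tW\|_{L^p_s}\le C_W\sum_{j\ge0}(2^jt^2)^s\min\big(1,(2^jt^2)^{-m}\big)
\le C'_W .
$$
The space $L^p_s$ is reflexive and $\xi_tW\to0$ in $L^p$ as $t\to0$. So
$\xi_tW\to0$ weakly in $L^p_s$. By Mazur's theorem there are functions
$0\le\xi\le1$, equal to $1$ near $Z$, for which $\|\xi W\|_{L^p_s}$ is as small
as we wish.

Once $j_k$ has been chosen, take such a function $\xi^{(k)}$ with
$\|\xi^{(k)}W_{j_k}\|_{L^p_s}\le N^{-1-1/\theta}$. Then take $j_{k+1}\ge j_k+2$
so large that $|W_{j_{k+1}}|\le1/N$ wherever one of $\xi^{(1)},\dots,\xi^{(k)}$
differs from $1$. The function $g=\sum_k\xi^{(k)}W_{j_k}$ satisfies
$\|g\|_\infty\lesssim N$ and $\|g\|_{L^p_s}\le N^{-1/\theta}$. At each point, all
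the terms of $f-g=\sum_k(1-\xi^{(k)})W_{j_k}$ which come after the first nonzero
one are at most $1/N$ in modulus. Thus $\|f-g\|_\infty\lesssim1$, and
$$
\|f\|_{(L^\infty,L^p_s)_{\theta,r}}\lesssim
\|f-g\|_\infty^{1-\theta}\|f-g\|_{L^p_s}^\theta
+\|g\|_\infty^{1-\theta}\|g\|_{L^p_s}^\theta\lesssim N^{\theta/p}.
$$

\emph{Step 4: the lower estimate.}
Let $Q_0=1$ and
$$
Q_k=\prod_{l=1}^k\big(1+\sqrt{-1}\,N^{-1/2}\re W_{j_l}\big),\qquad1\le k\le N .
$$
Then $|Q_k|\le(1+C/N)^{N/2}\lesssim1$ and $|Q_k-Q_{k-1}|\lesssim N^{-1/2}$. On
each circle, $Q_k-Q_{k-1}$ is a trigonometric polynomial whose frequencies have
modulus in $[2^{j_k-1},2^{j_k+1}]$. So, for $F$ holomorphic on $\B$, we can
define
$$
\ell(F):=\lim_{x\to1^-}\int F(x\eta)\,(Q_N(\eta)-1)\,d\nu(\eta)
=\sum_{k=1}^N\int\Theta_{j_k+1}F\,(Q_k-Q_{k-1})\,d\nu .
$$
The first expression gives $|\ell(F)|\lesssim\|F\|_\infty$. The second one,
together with \eqref{eqn:Delta}, \eqref{eqn:Pnu} and \eqref{eqn:disjoint} with
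$v=p'$, gives
$$
|\ell(F)|\lesssim N^{-1/2}\int_\bB|(1+R)^sF|\sum_k2^{-j_ks}P_{j_k}\nu\,d\sigma
\lesssim N^{1/2-1/p}\|F\|_{H^p_s}.
$$
By interpolation,
$|\ell(f)|\lesssim N^{\theta(1/2-1/p)}\|f\|_{(H^\infty,H^p_s)_{\theta,r}}$.

The sums $\sum_l\e_l2^{j_l}$, with $\e_l\in\{0,\pm1\}$, are all distinct. Hence
the term of frequency $-2^{j_k}$ in $Q_N$ is
$\frac12\sqrt{-1}\,N^{-1/2}\,\overline{W_{j_k}}$, and
$$
|\ell(f)|=\frac1{2\sqrt N}\sum_{k=1}^N\int|W_{j_k}|^2d\nu\ge\frac{\sqrt N}8 .
$$
The lower estimate follows.
\end{proof}

\begin{rem}
Lemma \ref{lem:nec} holds for every $s>0$. By Subsection \ref{subsec:pos}, the
conclusion of Theorem \ref{thm:E} for $H^p_s$ implies $K$-closedness, so it is
false when $n-sp\ge1$. The same lemma and \eqref{eqn:Emethod} show that the
right-hand side in Theorem \ref{thm:spaces} is always dominated by the norm of
$(L^\infty,L^p_s)_{\theta,r}$. By Proposition \ref{prop:example}, that formula
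also fails for $H^p_s$ when $n-sp\ge1$.
\end{rem}

\section{Applications}\label{sec:appl}

We begin with the uniform closure of $H^\infty\cap F^{p,q}_s$. The Dirichlet
space of the disc corresponds to $n=1$, $p=q=2$ and $s=1/2$.

\begin{prop}
Let $1<p,q<\infty$, $s>0$ and $n-sp<1$. For $f\in H^\infty$,
$$
\operatorname{dist}_{H^\infty}(f,H^\infty\cap F^{p,q}_s)\approx
\inf\{\lambda>0:\ C_{s,p}(\Gamma_\lambda(f))<\infty\}.
$$
In particular, $f$ is a uniform limit of functions in $F^{p,q}_s$ if and only if
all the sets $\Gamma_\lambda(f)$, $\lambda>0$, have finite capacity.
\end{prop}

\begin{proof}
The distance equals $\inf\{\lambda:E(\lambda,f)<\infty\}$. Since $f$ is bounded,
$\Gamma_\lambda(f)$ is empty for large $\lambda$. By \eqref{eqn:PhiN},
$\Phi(\lambda,f)$ is then finite exactly when $C_{s,p}(\Gamma_\lambda(f))$ is.
Now apply Theorem \ref{thm:E}.
\end{proof}

For $n\ge2$, the functions in $L^p(\bB)$ which are annihilated by the tangential
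Cauchy-Riemann operator $\overline\partial_b$ are the boundary values of $H^p$
functions. Theorem \ref{thm:closed} can therefore be read as a statement about
simultaneous estimates.

\begin{prop}
Let $n\ge2$, $1<p<\infty$ and $s>0$. Then $n-sp<1$ if and only if there is a
constant $C$ with the following property. Whenever the equation
$\overline\partial_bu=\omega$ has a solution $u_0\in L^\infty$ and a solution
$u_1\in L^p_s$, it has a solution $u$ such that
$$
\|u\|_\infty\le C\|u_0\|_\infty,\qquad\|u\|_{L^p_s}\le C\|u_1\|_{L^p_s}.
$$
\end{prop}

\begin{proof}
Assume $K$-closedness. Since $u_0-u_1\in H^p$, we have a holomorphic splitting
$u_0-u_1=b'+g'$, and we take $u=u_0-b'=u_1+g'$. Conversely, given
$f=b+g\in H^p$, apply the property to $u_0=b$ and $u_1=-g$, and put $b'=b-u$ and
$g'=g+u$.
\end{proof}

Under a scale invariant hypothesis, the existence of a bounded solution need not
be assumed.

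\begin{prop}\label{prop:morrey}
Let $1<p<\infty$ and $0\le n-sp<1$. Suppose that $g\in L^p_s$ satisfies
$$
\int_{B(\z,\delta)}|(1+\LL)^sg|^p\,d\sigma\le\delta^{n-sp},\qquad
\z\in\bB,\ \delta>0 .
$$
Then there is $U\in H^p_s$ such that $\|U\|_{H^p_s}+\|g-U\|_\infty\le C(n,p,s)$.
In particular,
$$
L^p_{n/p}=(L^\infty\cap L^p_{n/p})+H^p_{n/p}.
$$
\end{prop}

\begin{proof}
We may assume that $g\ne0$. Let $H=|(1+\LL)^sg|$. Splitting $\bB$ into the
annuli $d(\z,\eta)\approx2^{k-i}$, we find
$$
P_i(H^p)\lesssim\sum_{k\ge0}2^{in-2nk}\,2^{(k-i)(n-sp)}\lesssim2^{isp}.
$$
By H\"older's inequality $m_j\lesssim1$, so that $m_j\lesssim\phi_j$. By
\eqref{eqn:Delta}, $|\Delta_jg|\lesssim\phi_j\le1$, and \eqref{eqn:S} gives
$[\Delta_jg]_\alpha=[S_{j+1}\Delta_jg]_\alpha\lesssim2^{j\alpha}$. Hence Theorem
\ref{thm:corr} applies with $u_j=S_jg$, $b_j=0$ and $q=2$. If $sp=n$, the
hypothesis just says that $\|g\|_{L^p_s}\le1$.
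\end{proof}

For $n\ge2$, the last identity says that $\overline\partial_b$ has the same
range on $L^p_{n/p}$ as on $L^\infty\cap L^p_{n/p}$. This is a phenomenon of the
type found by Bourgain and Brezis \cite{BB} for the divergence; for forms on the
Heisenberg group, see Wang and Yung \cite{WY}. The case $n=1$, $p=2$ is
contained in \cite{PK}.

\section{Proof of Theorem \ref{thm:corr}}\label{sec:corr}

Let $a$ and $\beta$ be as in \eqref{eqn:abeta}. We group the scales in blocks of
length $L$, where $L\ge1$ is an integer which will be fixed in Lemma
\ref{lem:mu}. Until then, all constants are independent of $L$.

\subsection{A localized holomorphic kernel}

The kernel $k_\beta$ has positive real part, but it decays slowly. Removing its
low frequencies localizes it, at the price of a small negative part.

\begin{lem}\label{lem:K}
For each $j\ge0$ there is a polynomial $K_j$ in one variable, whose monomials
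have degrees between $2^{j-1}$ and $2^{j+2L}$, such that for $|w|\le1$,
\begin{align*}
|K_j(w)|&\le C(1+2^j|1-w|)^{-7n},\\
\re K_j(w)&\ge\one_{\{|1-w|<2^{-j-L}\}}-C2^{-L\beta}(1+2^j|1-w|)^{-7n}.
\end{align*}
\end{lem}

\begin{proof}
Let $\delta=2^{-j-L}$, $w'=(1-\delta)w$ and $c_\beta=2/\cos(\beta\pi/2)$. Note
that $\max(\delta,|1-w|/2)\le|1-w'|\le\delta+|1-w|$. Define
$$
K_j(w)=c_\beta\,\delta^\beta\sum_{i=j+1}^{j+2L}\Delta_ik_\beta(w').
$$
By Lemma \ref{lem:onevar},
$$
|K_j(w)-c_\beta\delta^\beta k_\beta(w')|\lesssim
\sum_{0\le i\le j}(2^i\delta)^\beta+\sum_{i>j+2L}(2^i\delta)^{\beta-2}
\lesssim2^{-L\beta}.
$$
The function $c_\beta\delta^\beta k_\beta(w')$ is bounded by $c_\beta$. Since
$\beta<1$, its real part is at least $2(\delta/|1-w'|)^\beta$, which is positive
and is at least $1$ when $|1-w|<\delta$. This proves both estimates for
$|1-w|\le2^{-j}$. If $|1-w|>2^{-j}$, they follow from
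$$
|K_j(w)|\lesssim\sum_{i>j}(2^i\delta)^\beta(2^i|1-w|)^{-7n}
\lesssim2^{-L\beta}(2^j|1-w|)^{-7n}.
$$
\end{proof}

\subsection{The measures}

Put
$$
\tau_j=\frac{m_{j+L}}{m_j},\qquad\omega_j=\frac{m_j}{1+m_j}.
$$
By Lemma \ref{lem:weights}\eqref{item:w3}, there is $c_0>0$, depending only on
$n$, such that
\begin{equation}\label{eqn:c0}
\tau_j(\eta)\ge2c_0\tau_j(\z),\quad\phi_j(\eta)\ge c_0\phi_j(\z)
\qquad\text{if }\eta\in B(\z,2^{-j-L}).
\end{equation}
As long as $m_j$ decreases geometrically, the $\phi_j$ are summable and no
correction is needed. Accordingly, we define
$$
\Omega_j=\{\tau_j>c_0\},\qquad
d\mu_j=2^{(j+L)n}\,\tau_j\,\phi_j\,\one_{\Omega_j}\,d\sigma .
$$

\begin{lem}\label{lem:mu}
For all $L\ge1$, $j\ge0$ and $\z\in\bB$,
\begin{equation}\label{eqn:mass}
\int D_j(\z,\eta)^{-6n}\,d\mu_j(\eta)\le CL\,2^{L(n-sa)}\phi_j(\z).
\end{equation}
Moreover, there are $c>0$ and $L$, depending only on $n,p,s$, such that
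\begin{gather}
\int\re K_j(\langle\z,\eta\rangle)\,d\mu_j(\eta)\ge
c\Big(\omega_{j+L}(\z)-\omega_j(\z)+\frac{\phi_j(\z)}{12}\Big),
\label{eqn:drift}\\
\sum_{j=0,L,2L,\dots}Y_j\one_{\Omega_j}\le Y .\label{eqn:sparse}
\end{gather}
\end{lem}

\begin{proof}
On $\Omega_j$ we have $\tau_j\le c_0^{1-a}\tau_j^a$. The definition of $Y_{j+L}$
and Lemma \ref{lem:weights}\eqref{item:w3} give
\begin{align*}
\tau_j(\eta)^a&\le2^{-Lsa}\Big(1+Y_j(\eta)^{-a}\sum_{i=j+1}^{j+L}P_i(H^a)(\eta)\Big)\\
&\lesssim2^{-Lsa}D_j(\z,\eta)^{2n}
\Big(1+Y_j(\z)^{-a}\sum_{i=j+1}^{j+L}P_i(H^a)(\eta)\Big).
\end{align*}
Also $\phi_j(\eta)\lesssim D_j(\z,\eta)^{2n}\phi_j(\z)$. So the integral in
\eqref{eqn:mass} is at most
$$
C\,2^{L(n-sa)}\phi_j(\z)
\Big(1+Y_j(\z)^{-a}\sum_{i=j+1}^{j+L}P_jP_i(H^a)(\z)\Big).
$$
By \eqref{eqn:PP}, $P_jP_i(H^a)\lesssim Y_j^a$, and \eqref{eqn:mass} follows.

Next we check that
\begin{equation}\label{eqn:elem}
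\omega_{j+L}-\omega_j+\frac{\phi_j}6\le2\tau_j\phi_j\one_{\{\tau_j>1/2\}}.
\end{equation}
If $\tau_j\le1/2$, then
$$
\omega_j-\omega_{j+L}\ge\frac{m_j}{(1+m_j)(2+m_j)}\ge\frac{\phi_j}6 .
$$
If $\tau_j>1/2$, then $\phi_j/6\le\tau_j\phi_j$, and the concavity of $x/(1+x)$
gives $\omega_{j+L}-\omega_j\le\tau_jm_j(1+m_j)^{-2}\le\tau_j\phi_j$. This
proves \eqref{eqn:elem}.

If $\tau_j(\z)>1/2$, then \eqref{eqn:c0} shows that
$B(\z,2^{-j-L})\subset\Omega_j$ and that
$\mu_j(B(\z,2^{-j-L}))\ge2c\,\tau_j(\z)\phi_j(\z)$, with $c=c(n)>0$. By
\eqref{eqn:elem}, for every $\z$ we have
$$
\mu_j(B(\z,2^{-j-L}))\ge
c\Big(\omega_{j+L}(\z)-\omega_j(\z)+\frac{\phi_j(\z)}6\Big).
$$
By Lemma \ref{lem:K} and \eqref{eqn:mass}, the integral in \eqref{eqn:drift} is
at least
$$
\mu_j(B(\z,2^{-j-L}))-CL\,2^{L(n-sa-\beta)}\phi_j(\z).
$$
Since $n-sa<\beta$, we can fix $L$ so that $CL\,2^{L(n-sa-\beta)}\le c/12$ and
$c_02^{Ls}\ge2$. Then \eqref{eqn:drift} holds. On $\Omega_j$ we now have
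$Y_{j+L}\ge2Y_j$. Thus $Y_j\one_{\Omega_j}\le Y_{j+L}-Y_j$, and
\eqref{eqn:sparse} follows by telescoping.
\end{proof}

\subsection{Construction of the function $U$}

From now on $L$ is fixed and $j$ runs over $J=\{0,L,2L,\dots\}$. Let $A\ge1$ be
a number to be chosen. Constants denoted by $C$ depend only on $n,p,q,s$ and
$B$, and those denoted by $C_A$ may also depend on $A$.

We define by induction on $j\in J$ the errors $e_j$ and the holomorphic
potentials $U_j$:
$$
e_j=u_j-\sum_{i\in J,\ i<j}U_i,\qquad
U_j(z)=A\int K_j(\langle z,\eta\rangle)\,v_j(\eta)\,d\mu_j(\eta).
$$
Here $v_j=e_j/|e_j|$ where $e_j\ne0$, and $v_j=0$ elsewhere.

\emph{The norm estimate.}
Each $U_j$ is a polynomial of degree at most $2^{j+2L}$, and $\Delta_iU_j=0$ if
$|i-j|>2L+1$. Since $\tau_j\le2^{nL}$ and $\phi_j\le m_j$, Lemma \ref{lem:K}
gives $|U_j|\le C_AP_j(m_j\one_{\Omega_j})$. By \eqref{eqn:synth} and
\eqref{eqn:sparse}, the series $U=\sum_{j\in J}U_j$ converges in $F^{p,q}_s$ and
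$$
\|U\|_{F^{p,q}_s}\le C_A\Big\|\sum_{j\in J}Y_j\one_{\Omega_j}\Big\|_p
\le C_A\|H\|_p .
$$
In particular, $e_j\to u-U$ in $L^p$. It remains to choose $A$ so that the $e_j$
are uniformly bounded.

\emph{The uniform estimate.}
By Lemma \ref{lem:K} and \eqref{eqn:mass},
\begin{equation}\label{eqn:Usize}
|U_j|\le C_A\phi_j\le C_A .
\end{equation}
Summing \eqref{eqn:Bernstein} over the previous blocks and using
\eqref{eqn:hyp1}, we obtain
\begin{equation}\label{eqn:eHolder}
[e_j]_\alpha\le C_A2^{j\alpha}.
\end{equation}
Put $z_j=e_j-b_j$. By \eqref{eqn:hyp2} and Lemma
\ref{lem:weights}\eqref{item:w2},
\begin{equation}\label{eqn:rec}
z_{j+L}=z_j+y_j-U_j,\qquad|y_j|\le C_2\phi_j,
\end{equation}
where $C_2$ does not depend on $A$.

Fix $\z\in\bB$ and $\Lambda\ge1$, and assume that $|z_j(\z)|\ge\Lambda$. Let
$v=z_j(\z)/|z_j(\z)|$. By \eqref{eqn:eHolder} and the bound on $b_j$, the
function $v_j$ is close to $v$ near $\z$:
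$$
|v_j(\eta)-v|\le\frac{2|e_j(\eta)-z_j(\z)|}{|z_j(\z)|}
\le\frac{C_A}\Lambda\,D_j(\z,\eta),\qquad\eta\in\bB .
$$
We replace $v_j$ by $v$ in the definition of $U_j(\z)$, and we estimate the
difference by Lemma \ref{lem:K} and \eqref{eqn:mass}. Together with
\eqref{eqn:drift}, this gives, at the point $\z$,
\begin{equation}\label{eqn:push}
\re(\overline v\,U_j)\ge cA\Big(\omega_{j+L}-\omega_j+\frac{\phi_j}{12}\Big)
-\frac{C_A}\Lambda\,\phi_j .
\end{equation}

For complex numbers $z\neq0$ and $y$ we have
$$
|z+y|\le|z|+\re\Big(\frac{\overline z}{|z|}\,y\Big)+\frac{|y|^2}{2|z|}.
$$
We apply this inequality to \eqref{eqn:rec}, and use \eqref{eqn:Usize},
\eqref{eqn:push} and $\phi_j\le1$. For the numbers
$$
X_j:=|z_j(\z)|+cA\,\omega_j(\z)
$$
we obtain
$$
X_{j+L}\le X_j+\Big(C_2-\frac{cA}{12}+\frac{C_A}\Lambda\Big)\phi_j(\z).
$$
Now choose first $A$ so that $cA/12\ge C_2+1$, and then $\Lambda\ge C_A$. With
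this choice, $X_{j+L}\le X_j$ whenever $|z_j(\z)|\ge\Lambda$.

If instead $|z_j(\z)|<\Lambda$, then \eqref{eqn:Usize}, \eqref{eqn:rec} and
$0\le\omega_{j+L}\le1$ give $X_{j+L}\le\Lambda+C_A$. Since $X_0\le2B+cA$,
induction shows that
$$
X_j\le\max(2B+cA,\ \Lambda+C_A),\qquad j\in J .
$$
This bound does not depend on $\z$, and $|e_j(\z)|\le X_j+B$. Letting
$j\to\infty$, we conclude that $\|u-U\|_\infty\le C$, and Theorem \ref{thm:corr}
is proved.\qed

\end{document}
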